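\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\d{\,\mathrm{d}}
\def\1{\mathbf{1}}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\Tr{\mathcal{T}}
\def\fin{f_{\mathrm{in}}}
\def\jv{\langle v\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Global solutions of the BGK equation with density dependent collision rates in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global renormalised solutions of the full BGK equation with unbounded collision rates, in every dimension $d\ge2$, for large data which may contain vacuum. For spherically symmetric data we treat the rates $\rho T^\beta$ with $0\le\beta\le\frac12$. These include the original rate of Bhatnagar, Gross and Krook and the hard sphere rate. Without any symmetry, on the torus or in the whole space, we treat the rates $\rho^\alpha$ with $\alpha<1/d$, and the solutions conserve energy. Our radial estimate also applies to the hard sphere Boltzmann equation in $\R^3$. For spherically symmetric data it gives DiPerna--Lions solutions which satisfy the local conservation of momentum with no defect measure.
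\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the Cauchy problem, with large data, for the BGK equation with a collision rate that grows with the density. The equation is
\begin{equation}\label{eq:BGK}
\partial_tf+v\cdot\nabla_xf=\lambda(\rho,T)\,(\M-f),\qquad f(0)=\fin,
\end{equation}
where $f=f(t,x,v)\ge0$, $x\in\Omega$, $v\in\R^d$, $d\ge2$, and $\Omega$ is $\R^d$ or the unit torus $\T^d$. The function $\lambda:(0,\infty)^2\to[0,\infty)$ is continuous. The hydrodynamic quantities and the local Maxwellian of $f$ are given by
\[
\rho=\int f\d v,\quad \rho u=\int vf\d v,\quad \rho T=\frac1d\int|v-u|^2f\d v,\quad
\M=\frac{\rho\,e^{-|v-u|^2/2T}}{(2\pi T)^{d/2}}.
\]
We write $\nu=\lambda(\rho,T)$. Since $f$ is a function, $T>0$ wherever $\rho>0$. Where $\rho=0$ we set $u$, $T$, $\M$ and $\nu$ equal to zero.

The model of Bhatnagar, Gross and Krook \cite{BGK54} has $\lambda=\rho$. Evans, Morris and Yolda\c{s} \cite{EMY25} point out that its well-posedness is open. They analyse a simplified equation, with rate $\rho^\alpha$, in which the Maxwellian has fixed velocity and temperature. That equation has a maximum principle. Equation \eqref{eq:BGK} has none, and we study it directly.

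\medskip
We obtain three results.
\begin{itemize}
\item[\textbf{(i)}] \textbf{Global existence for the physical rates in spherical symmetry.}\\
This covers $\lambda=\rho T^\beta$ for $0\le\beta\le\frac12$, in all of $\R^d$, origin included.
\item[\textbf{(ii)}] \textbf{Global existence and conservation of energy without symmetry.}\\
This covers $\lambda=\rho^\alpha$ for $0\le\alpha<1/d$, on $\T^d$ and on $\R^d$. On $\R^d$, mass, momentum and energy are all conserved locally.
\item[\textbf{(iii)}] \textbf{Local conservation of momentum for the Boltzmann equation.}\\
This concerns hard spheres in $\R^3$, with spherically symmetric data of any size.
\end{itemize}
These results do not settle the whole well-posedness problem. We do not prove uniqueness, and we do not treat $\lambda=\rho$ without symmetry.

\paragraph{Outline of paper.} The rest of this section describes the models, the method and earlier work. Section \ref{sec:main} contains the theorems and some pointwise inequalities. In Section \ref{sec:wp} we solve a truncated equation. In Section \ref{sec:limit} we show that the truncation can be removed if no energy escapes to infinite velocity. We verify this condition for spherically symmetric flows in Section \ref{sec:radial}, and for general flows in Section \ref{sec:general}. Section \ref{sec:boltz} treats the Boltzmann equation.

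\subsection{The models}

\paragraph{The kinetic equations.} In \eqref{eq:BGK} a particle moves freely and, at rate $\nu$, receives a new velocity drawn from $\M/\rho$. The rates $\rho T^\beta$ reproduce the viscosity laws of the Boltzmann equation, from Maxwell molecules ($\beta=0$) to hard spheres ($\beta=\frac12$). The Boltzmann equation for hard spheres is
\begin{equation}\label{eq:B}
\partial_tf+v\cdot\nabla_xf=Q_B(f):=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\omega)\,(f'f_*'-ff_*)\d\omega\d v_*,
\end{equation}
with $B(z,\omega)=|z\cdot\omega|$. Here $f_*,f',f_*'$ are the values of $f$ at $v_*$, at $v'=v-((v-v_*)\cdot\omega)\omega$ and at $v_*'=v+v_*-v'$.

\paragraph{The obstacle and the method.} The Maxwellian depends on the second velocity moment of $f$, which is the highest moment controlled by the conservation laws. If a sequence of approximate solutions sends energy to infinite velocity, its limit relaxes towards a Maxwellian with the wrong temperature. For constant $\lambda$, Perthame \cite{P89} excludes this by gaining a third moment. His argument needs $|v|^2\nu(\M-f)$ to be integrable, which is not known when $\nu$ is unbounded. We use two other mechanisms.

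In spherical symmetry, we test the equation with a convex function of the outward velocity, multiplied by an exponential of the enclosed mass. Transport of the exponential produces a positive term which dominates the losses due to collisions. This bounds the outward flux of energy. Conservation of energy then bounds the inward flux, and the curvature of the spheres controls tangential motion.

Without symmetry, we separate hot and cold collisions. Particles emitted by a hot Maxwellian spread out. If $\alpha<1/d$, a fixed fraction of their energy never collides again before the final time, so the total energy bounds the hot emission. Cold collisions are controlled by the entropy dissipation and by compensated integrability.

\subsection{Motivations and open questions}

A rate proportional to the density is what makes \eqref{eq:BGK} quadratic, like the Boltzmann equation. It is therefore natural to ask for an existence theory comparable to that of DiPerna and Lions \cite{DL89}. Our method leaves two questions on existence unanswered.
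\begin{itemize}
\item \textbf{General data with $\alpha\ge1/d$.} The estimate behind (ii) is false for $\alpha>1/d$, see Remark \ref{rem:sharp}. We do not know whether it holds for $\alpha=1/d$.
\item \textbf{Energy in spherical symmetry.} In (i) we obtain only an energy inequality. We cannot exclude that an implosion at the origin ejects a finite energy at infinite speed.
\end{itemize}

\subsection{State of the art}

For constant $\lambda$, global existence is due to Perthame \cite{P89}, and uniqueness in weighted $L^\infty$ spaces to Perthame and Pulvirenti \cite{PP93}. Variable rates are treated near equilibrium by Yun \cite{Y10} and near vacuum by Park and Yun \cite{PY26}.

The closest work is that of Choi and Song \cite{CS26}. They construct large renormalised solutions for $\lambda=\rho$ with one space variable, in a slab with inflow or Maxwell boundary conditions. They bound $\iint\nu\rho T$ by combining Bony's functional \cite{B87,C92} with a second moment identity, and they then propagate a convex function of the energy. We also work with $\nu\rho T$ and with such an identity, and Lemma \ref{lem:point}(b) is their inequality. Our weight in the enclosed mass is a nonlinear relative of Bony's functional. The new ingredients are Propositions \ref{prp:radial} and \ref{prp:general}, which work in several dimensions. The first also reaches the hard sphere rate. The second uses Serre's compensated integrability \cite{S18}. The compactness argument follows \cite{DL89}.

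Park and Yun \cite[Section 1.3]{PY26} also report a recent result of Yun on global renormalised solutions with a physical collision frequency. They do not specify the dimension, the domain or the rate. We have not had access to that work, and the literature review of the later paper \cite{CS26} does not mention it. It may overlap with the bare existence statements below. Apart from this report, we know of no construction of large solutions of \eqref{eq:BGK} with these rates in more than one space dimension.

\paragraph{Conservation laws for the Boltzmann equation.} In general, DiPerna--Lions solutions are known to satisfy the local momentum balance only up to a matrix-valued defect measure \cite{LM01}. Cercignani \cite{C05} obtained conservative weak solutions for Maxwell molecules with one space variable. Result (iii) removes the defect for hard spheres, in a three-dimensional geometry which allows focusing at a point.

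\section{Preliminary and main results}\label{sec:main}

\subsection{Main results}

We write $\jv^2=1+|v|^2$, $\Tr=\partial_t+v\cdot\nabla_x$ and $g^\sharp(t,x,v)=g(t,x+tv,v)$. On the torus, $|x|$ is to be read as $0$ in all weights. We always assume that
\begin{equation}\label{eq:data}
\fin\ge0,\qquad\iint\big(1+|x|^2+|v|^2+|\log\fin|\big)\fin\d v\d x<\infty,
\end{equation}
and we set $\E=\iint\jv^2\fin$. The entropy dissipation density is $\D=\nu(\M-f)\log(\M/f)\ge0$, with $\D=0$ where $\nu=0$. Separating the cases $\M\le Kf$ and $\M>Kf$ gives
\begin{equation}\label{eq:K}
\max\{\nu\M,\ \nu|\M-f|\}\le K\nu f+\frac{\D}{\log K}\qquad\text{for all }K\ge2.
\end{equation}

\begin{dfn}
A \emph{renormalised solution} of \eqref{eq:BGK} is a nonnegative $f\in C([0,\infty);L^1(\Omega\times\R^d))$, with bounded energy and with $\nu\in L^1_{\rm loc}([0,\infty)\times\Omega)$, which has the following properties. For almost every $(x,v)$, the functions $\nu^\sharp$ and $(\nu\M)^\sharp$ are locally integrable on $[0,\infty)$ and
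\[
f^\sharp(t)=\fin+\int_0^t\big(\nu(\M-f)\big)^\sharp\d s\qquad\text{for all }t\ge0.
\]
Moreover, for all $t\ge0$,
\begin{equation}\label{eq:H}
\iint f(t)\log f(t)+\int_0^t\!\iint\D\le\iint\fin\log\fin.
\end{equation}
\end{dfn}

Here $\M$ and $\nu$ are computed from the moments of $f$ itself. By \eqref{eq:K}, the function $\nu(\M-f)/(1+f)$ is locally integrable. The chain rule along characteristics shows that it equals $\Tr\log(1+f)$, which is the formulation of \cite{DL89}.

The local conservation law associated with $\varphi(v)$ is
\begin{equation}\label{eq:cons}
\partial_t\int\varphi f\d v+\nabla_x\cdot\int v\varphi f\d v=0\qquad\text{in distributions on }(0,\infty)\times\Omega.
\end{equation}
A function on $\R^d\times\R^d$ is \emph{spherically symmetric} if it is invariant under $(x,v)\mapsto(\mathsf Rx,\mathsf Rv)$ for every $\mathsf R\in O(d)$.

\begin{thm}[Physical rates, spherical symmetry]\label{thm:radial}
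Let $\Omega=\R^d$ and suppose that
\begin{equation}\label{eq:rate1}
\lambda(\rho,T)\le C_0\big(1+\rho+\rho\sqrt T\big).
\end{equation}
For every spherically symmetric $\fin$ satisfying \eqref{eq:data}, Equation \eqref{eq:BGK} has a global, spherically symmetric renormalised solution. It conserves the total mass and momentum, its energy is at most the initial energy, and it satisfies \eqref{eq:cons} for $\varphi=1,v_1,\dots,v_d$. For all $\tau>0$ and $0<a<b$,
\begin{equation}\label{eq:gain}
\int_0^\tau\!\int_{a\le|x|\le b}\Big(\nu\rho T+\int|v|^3f\d v\Big)\d x\d t<\infty.
\end{equation}
\end{thm}

\begin{thm}[General data]\label{thm:general}
Let $\Omega=\T^d$ or $\R^d$, and suppose that
\begin{equation}\label{eq:rate2}
\lambda(\rho,T)\le C_0(1+\rho+\rho T)^\alpha\qquad\text{for some }0\le\alpha<1/d.
\end{equation}
For every $\fin$ satisfying \eqref{eq:data}, Equation \eqref{eq:BGK} has a global renormalised solution $f\in C([0,\infty);L^1(\jv^2\d v\d x))$. It conserves the total mass, momentum and energy, and it satisfies \eqref{eq:cons} for $\varphi=1,v_1,\dots,v_d$. If $\Omega=\R^d$, then $\int|v|^3f\d v$ is locally integrable and \eqref{eq:cons} also holds for $\varphi=|v|^2$.
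\end{thm}

\begin{thm}[Hard sphere Boltzmann equation]\label{thm:boltz}
Let $\Omega=\R^3$, and let $\fin$ be spherically symmetric and satisfy \eqref{eq:data}. Then \eqref{eq:B} has a global, spherically symmetric renormalised solution in the sense of \cite{DL89}, with initial datum $\fin$, which satisfies \eqref{eq:cons} for $\varphi=1,v_1,v_2,v_3$. Moreover, $\int|v|^3f\d v$ is locally integrable on $[0,\infty)\times(\R^3\setminus\{0\})$.
\end{thm}

\subsection{Preliminary results on hydrodynamic quantities}

The next lemma concerns a fixed point $(t,x)$ with $\rho>0$. We denote the pressure tensor by $\mathsf P=\int(v-u)\otimes(v-u)f\d v$.

\begin{lem}\label{lem:point}
\begin{itemize}
\item[(a)] If $\nabla\varphi$ is $L$-Lipschitz, then $\big|\int\varphi(\M-f)\d v\big|\le dL\rho T$.
\item[(b)] If $G'$ is Lipschitz on $[0,\infty)$ and $0\le G''(s)\le\delta/s$, then $\int G(|v|^2)(\M-f)\d v\le4\delta\rho T$.
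\item[(c)] At least one of the inequalities $\nu\rho\le4\int\D\d v$ and $\mathsf P\ge\frac1{32}\rho T\,I$ holds.
\end{itemize}
\end{lem}

\begin{proof}
(a) Subtracting the affine Taylor polynomial of $\varphi$ at $u$ does not change the integral. The remainder is at most $\frac L2|v-u|^2$ in modulus, and $\int|v-u|^2(\M+f)\d v=2d\rho T$.

(b) Let $s_0=|u|^2+dT$. Jensen's inequality gives $\int G(|v|^2)f\d v\ge\rho G(s_0)$. We also have
\[
G(s)-G(s_0)-G'(s_0)(s-s_0)\le\delta\Big(s\log\frac s{s_0}-s+s_0\Big)\le\delta\frac{(s-s_0)^2}{s_0}.
\]
Under $\M/\rho$, the variable $|v|^2$ has mean $s_0$ and variance $4T|u|^2+2dT^2\le4Ts_0$. Hence $\int G(|v|^2)\M\d v\le\rho G(s_0)+4\delta\rho T$.

(c) Pinsker's inequality gives $\int\D\d v\ge\nu\|f-\M\|_{L^1_v}^2/\rho$. So the first inequality holds if $\|f-\M\|_{L^1_v}\ge\rho/2$. Otherwise, the integrals of $f$ and $\M$ over any set differ by at most $\rho/4$. For a unit vector $e$, the set $\{|(v-u)\cdot e|\ge\sqrt T/4\}$ has $\M$-mass at least $3\rho/4$, and thus $f$-mass at least $\rho/2$. Therefore $e\cdot\mathsf Pe\ge\rho T/32$.
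\end{proof}

Part (a) applies to $\varphi=|v|\,v\cdot e$, with a constant $L$ which is uniform in $|e|\le1$.

\section{Well-posedness of a truncated equation}\label{sec:wp}

We switch off the collisions outside a compact set of hydrodynamic states. This keeps the conservation laws and the entropy identity exact.

\begin{prp}\label{prp:wp}
Let $\Lambda(\rho,u,T)\ge0$ be Lipschitz, radial in $u$, and compactly supported in $(0,\infty)\times\R^d\times(0,\infty)$. Let $\fin\ge0$ be bounded and compactly supported. Then \eqref{eq:BGK}, with rate $\nu=\Lambda(\rho,u,T)$, has a unique nonnegative solution $f\in C([0,\infty);L^1(\jv^2\d v\d x))$. It is spherically symmetric if $\fin$ is, and it satisfies \eqref{eq:H} with equality. On each interval $[0,\tau]$, we have $f+\nu\M\le Ce^{-|x|-c|v|^2}$ for some $C,c>0$.
\end{prp}

\begin{proof}
Let $\|\cdot\|$ be the norm of $L^1(\jv^2\d v)$. We regard $\nu$ and $\nu\M$ as functions of the vector $\int(1,v,|v|^2)f\d v$, extended by zero to $\R^{d+2}$. They are globally Lipschitz, with values in $\R$ and in $L^1(\jv^2\d v)$. Let $\kappa=\sup\Lambda$, and take $f,g\ge0$ with rates $\nu_f,\nu_g$. If $\nu_g\ne0$, then $\|g\|$ is bounded in terms of the support of $\Lambda$, and
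\[
\|\nu_ff-\nu_gg\|\le\kappa\|f-g\|+|\nu_f-\nu_g|\,\|g\|\le C\|f-g\|.
\]
The final bound also holds if $\nu_f\neq0$, by symmetry, and it is trivial if both rates vanish. So $N(f)=(\kappa-\nu)f+\nu\M$ is a Lipschitz map of the positive cone of $L^1(\jv^2\d v\d x)$ into itself. Banach's fixed point theorem, applied to Duhamel's formula for $\Tr f+\kappa f=N(f)$, gives a unique solution on a time interval independent of the data. Iteration makes it global, and uniqueness gives the symmetry.

By the compactness of the support, $\nu\M\le C\min\{1,\rho\}e^{-2c|v|^2}$. Hence $\rho$ is bounded on $[0,\tau]\times\Omega$, and
\[
f(t,x,v)\le\fin(x-tv,v)+Ce^{-2c|v|^2}\int_0^t\rho(s,x-(t-s)v)\d s.
\]
The weight $m_L(x)=\min\{e^{|x|},L\}$ satisfies $m_L(x)\le e^{|z|}m_L(x-z)$. Therefore
\[
m_Lf(t)\le Ce^{-c|v|^2}\Big(1+\int_0^t\|m_L\rho(s)\|_{L^\infty}\d s\Big),
\]
with $C$ independent of $L$. We integrate in $v$, apply Gr\"onwall's lemma and let $L\to\infty$. This proves the decay.

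Along almost every characteristic, $f$ stays positive once it is positive. Before that time $\nu\M=0$, and hence $\nu=0$, almost everywhere. Thus
\[
\Tr(f\log f)=-\D+\nu(\M-f)(1+\log\M)
\]
holds in integrated form along characteristics. Where $\nu\neq0$ we have $|\log\M|\le C\jv^2$. So the last term is integrable, and its integral in $v$ vanishes. This gives the entropy identity.
\end{proof}

Write $Q=\nu(\M-f)$. Let $\Psi(t,x,v)$ be locally Lipschitz, with $\Psi$ and $\Tr\Psi$ of polynomial growth. Integration along characteristics gives
\begin{equation}\label{eq:test}
\Big[\iint\Psi f\d v\d x\Big]_0^\tau=\int_0^\tau\!\iint\big(f\,\Tr\Psi+\Psi Q\big)\d v\d x\d t.
\end{equation}
In particular, \eqref{eq:cons} holds for $\varphi=1,v_i,|v|^2$, and the corresponding total quantities are conserved. On $\R^d$, so is $\iint|x-tv|^2f$.

\paragraph{The approximating sequence.} We return to a general $\lambda$ and to data satisfying \eqref{eq:data}. Choose Lipschitz functions $0\le\lambda_n\le\lambda$, compactly supported in $(0,\infty)^2$, which converge to $\lambda$ locally uniformly. Let $f_n$ be the solution given by Proposition \ref{prp:wp} for
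\[
\Lambda_n=\lambda_n(\rho,T)\min\{1,(n-|u|)_+\},\qquad f_n(0)=\min\{\fin,n\}\1_{|x|+|v|\le n}.
\]
We denote its associated quantities by $\rho_n,\nu_n,\M_n$, and so on. From now on, constants may depend on $d$, $\lambda$, $\fin$ and $\tau$, but not on $n$. The conservation laws, the entropy identity and the inequality
\begin{equation}\label{eq:low}
s\log s+(|x|+|v|)s+e^{-|x|-|v|}\ge0\qquad(s\ge0)
\end{equation}
give $\iint\jv^2f_n(t)\le\E$ and
\begin{equation}\label{eq:unif}
\sup_{t\le\tau}\iint\big(1+|x|^2+|v|^2+|\log f_n|\big)f_n+\int_0^\tau\!\iint\D_n\le C.
\end{equation}

\section{Passage to the limit}\label{sec:limit}

We use the averaging lemma in the following form \cite{GLPS88,DL89}. If $g_n$ and $\Tr g_n$ are weakly relatively compact in $L^1_{\rm loc}((0,\tau)\times\Omega\times\R^d)$ and $\varphi\in C_c(\R^d)$, then $\int\varphi g_n\d v$ is relatively compact in $L^1_{\rm loc}((0,\tau)\times\Omega)$.

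\begin{prp}\label{prp:limit}
Suppose that $\lambda\le C(1+\rho+\rho T)$, and that for every $\tau>0$ and every bounded $U\subset\Omega$,
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\sup_n\int_0^\tau\!\int_U\int_{|v|>R}|v|^2f_n\d v\d x\d t=0.
\end{equation}
Then a subsequence of $f_n$ converges, almost everywhere and in $C([0,\tau];L^1)$ for every $\tau$, to a renormalised solution $f$ of \eqref{eq:BGK}. We have $\nu_n\rho_nT_n\to\nu\rho T$ almost everywhere. The solution conserves the total mass and momentum, its energy is at most the initial energy, and it satisfies \eqref{eq:cons} for $\varphi=1,v_1,\dots,v_d$.
\end{prp}

\begin{proof}
We extract subsequences, diagonally where needed, without relabelling them.

\emph{Step 1: the moments.} By \eqref{eq:unif} and the Dunford--Pettis theorem, $f_n\rightharpoonup f$ in $L^1((0,\tau)\times\Omega\times\R^d)$. By \eqref{eq:tail}, the functions $\int\jv^2f_n\d v$ are equi-integrable on bounded sets of $(t,x)$. The same is then true of $\nu_n$. For $\eta>0$ let $g_n=\eta^{-1}\log(1+\eta f_n)$. By \eqref{eq:K},
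\[
|\Tr g_n|\le\frac K\eta\nu_n+\frac{\D_n}{\log K}\qquad\text{for every }K\ge2.
\]
So $\Tr g_n$ is equi-integrable on bounded sets, and the averaging lemma applies to $g_n$. By \eqref{eq:unif}, $\|f_n-g_n\|_{L^1}\to0$ as $\eta\to0$, uniformly in $n$. Using \eqref{eq:tail} again, we obtain
\[
\int(1,v,|v|^2)f_n\d v\to\int(1,v,|v|^2)f\d v
\]
in $L^1_{\rm loc}$ and almost everywhere.

\emph{Step 2: the coefficients.} Let $V=\{\rho=0\}$ be the vacuum set of $f$. We write the equation as
\begin{equation}\label{eq:ode}
\Tr f_n+\bar\nu_nf_n=S_n,\qquad\bar\nu_n=\nu_n\1_{V^c},\quad S_n=\nu_n\M_n-\1_V\nu_nf_n.
\end{equation}
Almost everywhere outside $V$, the triple $(\rho_n,u_n,T_n)$ converges to $(\rho,u,T)$, and $\rho,T>0$. So $\nu_n\to\nu$, and $S_n\to\nu\M$ in $L^1_v$, at these points. Almost everywhere on $V$, we have $\rho_n+\rho_nT_n\to0$, so $\nu_n$ stays bounded and $\|S_n\|_{L^1_v}\le2\nu_n\rho_n\to0$. It follows that $\nu_n\rho_nT_n\to\nu\rho T$ almost everywhere. It also follows that, on bounded sets, $\bar\nu_n\to\nu$ in $L^1$ and $S_n\to\nu\M$ in measure. Finally, \eqref{eq:K} gives
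\begin{equation}\label{eq:S}
|S_n|\le K\nu_nf_n+\D_n/\log K\qquad\text{for every }K\ge2.
\end{equation}

\emph{Step 3: the characteristics.} Fix a bounded set $O\subset\Omega\times\R^d$. By \eqref{eq:K} with $K=2$ and Gr\"onwall's lemma,
\[
F_n:=\sup_{t\le\tau}f_n^\sharp\le\Big(\fin+2\int_0^\tau\D_n^\sharp\d t\Big)\exp\Big(2\int_0^\tau\nu_n^\sharp\d t\Big).
\]
Both time integrals are bounded in $L^1(O)$. Given $\eta>0$, we can therefore find $L$ such that the sets $O_n=O\cap\{F_n\le L\}$ satisfy $|O\setminus O_n|\le\eta$ for all $n$. By \eqref{eq:S}, the sequence $\1_{O_n}S_n^\sharp$ is equi-integrable on $(0,\tau)\times O$. Vitali's theorem gives
\[
\int_{O_n\cap O_m}\int_0^\tau|S_n^\sharp-S_m^\sharp|\d t\d v\d x\to0\qquad\text{as }n,m\to\infty.
\]
As $\eta$ is arbitrary, $S_n^\sharp$ is Cauchy in measure as a function from $O$ to $L^1(0,\tau)$. Along a subsequence, for almost every $(x,v)$, we thus have $S_n^\sharp\to(\nu\M)^\sharp$ and $\bar\nu_n^\sharp\to\nu^\sharp$ in $L^1(0,\tau)$.

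By \eqref{eq:ode}, $f_n^\sharp$ then converges uniformly in $t$ to the solution of $\dot z+\nu^\sharp z=(\nu\M)^\sharp$, $z(0)=\fin$. Egorov's theorem and \eqref{eq:unif} upgrade this to convergence in $C([0,\tau];L^1)$. The limit must be $f^\sharp$.

\emph{Step 4: entropy and conservation.} The moments of $f_n(t)$ of order at most one in $(x,v)$ converge, by \eqref{eq:unif}. Fatou's lemma, with \eqref{eq:low}, gives \eqref{eq:H} and the energy inequality. By \eqref{eq:tail}, $\int v\otimes v\,f_n\d v$ converges in $L^1_{\rm loc}$ to $\int v\otimes v\,f\d v$. So the local laws for mass and momentum pass to the limit.
\end{proof}

\section{Spherically symmetric flows}\label{sec:radial}

We write $r=|x|$ and $e=x/r$, and we split the velocity as $v=we+v_\perp$ with $w=v\cdot e$. Then
\[
\Tr r=w,\qquad\Tr w=\frac{|v_\perp|^2}r.
\]
Let $w_\pm=\max\{\pm w,0\}$ and $\bar w=u\cdot e$. We define
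\[
h_\pm(w)=w_\pm^2\pm w,\qquad P=\int(w-\bar w)^2f\d v,\qquad\Gamma_\pm=\pm\int(w-\bar w)h_\pm(w)f\d v.
\]
The functions $\pm w_\pm^2$ are nondecreasing, and $\int(w-\bar w)f\d v=0$. Hence
\begin{equation}\label{eq:Gamma}
\Gamma_\pm=P+\int|w-\bar w|\,|w_\pm^2-\bar w_\pm^2|\,f\d v\ge P.
\end{equation}
We also note that, for all real $w$ and $z$,
\begin{equation}\label{eq:cubic}
|w_+^2-z_+^2|+|w_-^2-z_-^2|\ge\tfrac12(w-z)^2.
\end{equation}

\subsection{Gain of a third moment}

We state the estimate for a general collision term, since we will use it twice.

\begin{prp}\label{prp:radial}
Let $f\ge0$ be a spherically symmetric solution of $\Tr f=Q$ on $[0,\tau]$, with $\iint\jv^2f(0)\le\E$. Assume that $(1+|x|+|v|)^k(f+|Q|)$ is bounded for every $k$, and that $\int(1,v,|v|^2)Q\d v=0$. Suppose that, for a constant $A$ and a function $X(t,x)\ge0$,
\begin{align}
\int h_\pm Q\d v&\ge-A(P+\rho\Gamma_\pm),\label{Q1}\\
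\int w^2Q\d v&\ge X-A(P+\rho\Gamma_++\rho\Gamma_-),\label{Q2}\\
\Big|\int|v|wQ\d v\Big|&\le AX.\label{Q3}
\end{align}
Then, for $0<a<b$,
\[
\int_0^\tau\!\int_{r\le a}\int|v|^2f\le a\E,\qquad
\int_0^\tau\!\int_{a\le r\le b}\Big(X+\int|v|^3f\d v\Big)\le C,
\]
where $C$ depends only on $d,A,\E,\tau,a,b$.
\end{prp}

\begin{proof}
The decay assumption justifies \eqref{eq:test}. In particular $\iint\jv^2f(t)\le\E$ for all $t$. For the first bound we use the Morawetz multiplier $\Psi=v\cdot x/\max\{r,a\}$, as in \cite{LP92}. It is a collision invariant and $|\Psi|\le\frac12\jv^2$. Moreover, $\Tr\Psi\ge0$, and $\Tr\Psi=|v|^2/a$ for $r<a$. The first bound follows.

For the second bound we use the annuli $\A_k=\{2^{-k}a\le r\le2^kb\}$.

\emph{Step 1: a weight in the enclosed mass.} Let $y(t,r)=\int_{|x'|\le r}\rho(t,x')\d x'$, so that $0\le y\le\E$. By symmetry and the continuity equation, $y$ is locally Lipschitz and
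\[
\Tr y=|\mathbb S^{d-1}|\,r^{d-1}\rho\,(w-\bar w).
\]
Define $K$ by $K|\mathbb S^{d-1}|(a/8)^{d-1}=A+1$. Let $\chi(r)\ge0$ be bounded and Lipschitz, with $\chi=0$ for $r\le a/8$. For $\Psi=\chi e^{\pm Ky}h_\pm(w)$ we compute
\[
\int f\,\Tr\Psi\d v=e^{\pm Ky}\Big(\int\Big(\chi'wh_\pm+\chi h_\pm'\frac{|v_\perp|^2}r\Big)f\d v+K|\mathbb S^{d-1}|r^{d-1}\chi\rho\Gamma_\pm\Big).
\]
The last term in the bracket is at least $(A+1)\chi\rho\Gamma_\pm$. It therefore absorbs the term $-A\chi\rho\Gamma_\pm$ which comes from \eqref{Q1}. The left-hand side of \eqref{eq:test}, the term in $P$, and the terms which come from the linear part of $h_\pm$ in the integral above are all bounded using $\E$. We conclude that
\begin{equation}\label{eq:key}
\int_0^\tau\!\int e^{\pm Ky}\Big(\pm\int\Big(\chi'w_\pm^3+\frac{2\chi}rw_\pm|v_\perp|^2\Big)f\d v+\chi\rho\Gamma_\pm\Big)\d x\d t\le C_\chi.
\end{equation}

\emph{Step 2: outgoing particles.} Take the upper sign and $\chi=\min\{(r-a/8)_+,4b\}$. Every term in \eqref{eq:key} is nonnegative. On $\A_2$ we have $\chi'=1$ and $2\chi/r\ge1$. Thus
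\[
\int_0^\tau\!\int_{\A_2}\Big(\int w_+|v|^2f\d v+\rho\Gamma_+\Big)\le C.
\]

\emph{Step 3: incoming particles.} Take $\Psi=W(r)|v|^2$, where $W(0)=0$ and $W'=\1_{[a/4,4b]}$. This is a collision invariant, so \eqref{eq:test} gives $\big|\int_0^\tau\!\int_{\A_2}\int w|v|^2f\big|\le4b\E$. Since $|w|=2w_+-w$, Step 2 implies
\begin{equation}\label{eq:flux}
\int_0^\tau\!\int_{\A_2}\int|w|\,|v|^2f\le C.
\end{equation}
Now take the lower sign in \eqref{eq:key}, with $\chi$ supported in $\A_2$ and equal to $1$ on $\A_1$. The cubic terms are bounded by \eqref{eq:flux}. Hence $\int_0^\tau\!\int_{\A_1}\rho\Gamma_-\le C$.

\emph{Step 4: tangential particles.} Let $\chi\ge0$ be Lipschitz, supported in $\A_1$ and equal to $1$ on $\A_0$. For $\Psi=\chi w^2$ we have $|\Tr\Psi|\le C|w||v|^2\1_{\A_1}$. So \eqref{eq:test}, \eqref{Q2} and Steps 2 and 3 give $\int_0^\tau\!\int\chi X\le C$. Finally, for $\Psi=\chi|v|w$ we have
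\[
\Tr\Psi=\chi'|v|w^2+\frac\chi r|v|\,|v_\perp|^2.
\]
The first term is controlled by \eqref{eq:flux}, and the collision term by \eqref{Q3}. Hence $\int_0^\tau\!\int_{\A_0}\int|v||v_\perp|^2f\le C$. Since $|v|^3\le|w||v|^2+|v||v_\perp|^2$, this completes the proof.
\end{proof}

\subsection{The BGK collision term}

\begin{lem}\label{lem:BGK}
If $0\le\nu\le C_0(1+\rho+\rho\sqrt T)$, then $Q=\nu(\M-f)$ satisfies \eqref{Q1}--\eqref{Q3}, with $X=\frac12\nu\rho T$ and with $A$ depending only on $C_0$ and $d$.
\end{lem}

\begin{proof}
We may assume that $\rho>0$. Inequality \eqref{Q3} follows from Lemma \ref{lem:point}(a).

For \eqref{Q2} we have $\int w^2Q\d v=\nu(\rho T-P)$. This is at least $X$ if $P\le\rho T/2$. Otherwise, H\"older's inequality, \eqref{eq:Gamma} and \eqref{eq:cubic} give
\[
\sqrt T\,P\le\sqrt2\,\rho^{-1/2}P^{3/2}\le\sqrt2\int|w-\bar w|^3f\d v\le2\sqrt2\,(\Gamma_++\Gamma_-).
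\]
In that case $\nu P\le C(P+\rho\Gamma_++\rho\Gamma_-)$, and \eqref{Q2} holds again.

For \eqref{Q1}, the reflection $w\mapsto-w$ reduces us to the upper sign. Let
\[
J(w)=w_+^2-\bar w_+^2-2\bar w_+(w-\bar w),\qquad Z=\Big(\int J(f-\M)\d v\Big)_+.
\]
Then $\int h_+Q\d v\ge-\nu Z$. Since $0\le J\le(w-\bar w)^2$, we have $Z\le P\le\Gamma_+$. So it suffices to prove that $\sqrt T\,Z\le C\Gamma_+$.

We first claim that
\begin{equation}\label{eq:J}
\max\{w_+,|\bar w|\}\,J(w)\le2\gamma(w),\qquad\gamma(w):=|w-\bar w|\,|w_+^2-\bar w_+^2|.
\end{equation}
If $w$ and $\bar w$ are both negative, then $J=0$. The other cases are read from the following table.
\[
\begin{array}{c|c|c}
&J&\gamma\\\hline
w,\bar w\ge0&(w-\bar w)^2&(w+\bar w)(w-\bar w)^2\\
w\ge0>\bar w&w^2&(w+|\bar w|)w^2\\
\bar w\ge0>w&\bar w(\bar w+2|w|)&(\bar w+|w|)\bar w^2
\end{array}
\]
Next, let $\xi$ be a standard normal variable, and set
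\[
c_0=\min_{|s|\le1}\big(\mathbb E(\xi+s)_+^2-s_+^2\big),\qquad\delta=\frac{c_0}{3\sqrt d}.
\]
Jensen's inequality is strict here, so $c_0>0$. Taking $s=0$ shows that $c_0\le\frac12$.

If $|\bar w|\ge\delta\sqrt T$, then \eqref{eq:J} and \eqref{eq:Gamma} give $\delta\sqrt T\,Z\le2\Gamma_+$. If $|\bar w|<\delta\sqrt T$, then $\int J\M\d v\ge c_0\rho T$. Using $J\le w_+^2+2|\bar w||w-\bar w|$ and $P\le d\rho T$, we also find
\[
\int_{w<\delta\sqrt T}Jf\d v\le\delta^2\rho T+2\delta\sqrt{T\rho P}\le c_0\rho T.
\]
Thus $Z\le\int_{w\ge\delta\sqrt T}Jf\d v$, and \eqref{eq:J} gives $\delta\sqrt T\,Z\le2\Gamma_+$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radial}]
By Proposition \ref{prp:wp}, assumption \eqref{eq:rate1} and Lemma \ref{lem:BGK}, Proposition \ref{prp:radial} applies to $f_n$ with constants independent of $n$. Hence
\begin{equation}\label{eq:radtail}
\int_0^\tau\!\int_{r\le b}\int_{|v|>R}|v|^2f_n\le a\E+\frac{C_{a,b}}R.
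\end{equation}
Letting $R\to\infty$ and then $a\to0$ proves \eqref{eq:tail}. Proposition \ref{prp:limit} now provides the solution, and Fatou's lemma gives \eqref{eq:gain}.
\end{proof}

\section{Flows without symmetry}\label{sec:general}

We use the following case of Serre's inequality \cite[Theorem 2.3]{S18}. Let $\mathsf A$ be a bounded, compactly supported field of symmetric positive semidefinite $(1+d)\times(1+d)$ matrices on $\R^{1+d}$. If its row-wise divergence is a finite measure, with total mass $\|\mathrm{Div}\,\mathsf A\|$, then
\begin{equation}\label{eq:serre}
\int_{\R^{1+d}}(\det\mathsf A)^{1/d}\le C_d\,\|\mathrm{Div}\,\mathsf A\|^{1+1/d}.
\end{equation}

\begin{prp}\label{prp:general}
Under assumption \eqref{eq:rate2}, we have $\displaystyle\sup_n\int_0^\tau\!\int_\Omega\nu_n\rho_nT_n\d x\d t<\infty$ for every $\tau>0$.
\end{prp}

\begin{proof}
We drop the index $n$. Let $E=\int\jv^2f\d v=\rho(1+|u|^2+dT)$. Then $\nu\le C_0(1+E)^\alpha$ and $\int_\Omega E\d x\le\E$.

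\emph{Step 1: hot collisions.} Where $\rho>0$, define the probability density $\pi_{t,x}(v)=\jv^2\M/E$. Duhamel's formula gives
\[
f^\sharp(\tau)\ge\int_0^\tau(\nu\M)^\sharp(t)\exp\Big(-\int_t^\tau\nu^\sharp\d s\Big)\d t.
\]
We multiply by $\jv^2$, integrate in $(x,v)$, and apply Jensen's inequality with respect to $\pi_{t,x}$. This yields
\begin{equation}\label{eq:survive}
\E\ge\int_0^\tau\!\int_\Omega\nu E\,e^{-\Theta}\d x\d t,\qquad
\Theta(t,x)=\int_0^{\tau-t}\!\int\nu(t+s,x+sv)\,\pi_{t,x}(v)\d v\d s.
\end{equation}
Since $\jv^2\le2(1+|u|^2+dT)(1+|v-u|^2/T)$, we have
\[
\pi_{t,x}(v)\le C_dT^{-d/2}e^{-|v-u|^2/4T}.
\]
Suppose that $T(t,x)\ge1$. Then the image of $\pi_{t,x}$ under $v\mapsto x+sv$ has density at most $C_d(1+s^{-d})$ on $\Omega$, whatever the value of $u$. On the torus, this follows by summing the Gaussian over the lattice. By the concavity of $z\mapsto z^\alpha$,
\[
\Theta(t,x)\le C_0\int_0^\tau\big(1+C_d\E(1+s^{-d})\big)^\alpha\d s,
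\]
which is finite because $d\alpha<1$. As $\rho T\le E$, inequality \eqref{eq:survive} bounds the integral of $\nu\rho T$ over $\{T\ge1\}$.

\emph{Step 2: cold collisions.} Let $\mathsf A=\int(1,v)\otimes(1,v)f\d v$. This field is bounded and positive semidefinite, with $|\mathsf A|\le E$ and $\det\mathsf A=\rho\det\mathsf P$. It is divergence free by the conservation of mass and momentum.

We apply \eqref{eq:serre} to $\1_{(0,\tau)}(t)\chi_L(x)\mathsf A$, where $\chi_L$ is a $1$-Lipschitz cut-off with values in $[0,1]$, equal to $1$ on the ball of radius $L$ and supported in the ball of radius $L+1$. On the torus we extend $\mathsf A$ periodically and take $L=\sqrt d$. On $\R^d$ we let $L\to\infty$. In both cases the divergence has mass at most $C_d(1+\tau)\E$. Hence
\[
\int_0^\tau\!\int_\Omega(\rho\det\mathsf P)^{1/d}\d x\d t\le C.
\]
On $\{T<1\}$ we have $\nu\le C(1+\rho^{1/d})$. In either case of Lemma \ref{lem:point}(c), we obtain on this set
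\[
\nu\rho T\le4\int\D\d v+C\rho+C(\rho\det\mathsf P)^{1/d}.
\]
Together with \eqref{eq:unif}, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $R\ge2$, define $G_R$ by
\[
G_R(0)=0,\qquad G_R'(s)=\min\Big\{1,\frac{(\log(s/R))_+}{\log R}\Big\}.
\]
Then $0\le G_R''(s)\le1/(s\log R)$ and $(s-R^2)_+\le G_R(s)\le s\1_{s>R}$. Let
\[
Y_n=\nu_n\int G_R(|v|^2)(\M_n-f_n)\d v.
\]
Lemma \ref{lem:point}(b) and Proposition \ref{prp:general} give $\int_0^\tau\!\int(Y_n)_+\le C/\log R$. By \eqref{eq:test}, for $t\le\tau$,
\begin{equation}\label{eq:eps}
\iint G_R(|v|^2)f_n(t)+\int_0^t\!\int|Y_n|\le\varepsilon_R:=\iint_{|v|^2>R}|v|^2\fin+\frac{2C}{\log R}.
\end{equation}
In particular,
\[
\sup_n\sup_{t\le\tau}\iint_{|v|^2>2R^2}|v|^2f_n(t)\le2\varepsilon_R\to0\qquad\text{as }R\to\infty.
\]
So Proposition \ref{prp:limit} applies, and the convergence holds in $C([0,\tau];L^1(\jv^2\d v\d x))$. Hence the limit conserves energy.

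Now let $\Omega=\R^d$, and write $\langle x\rangle^2=1+|x|^2$. Following \cite{P89}, we take $\Psi=|v|\,v\cdot x/\langle x\rangle$ in \eqref{eq:test}. We have $|\Psi|\le|v|^2$ and $\Tr\Psi\ge|v|^3\langle x\rangle^{-3}$. The collision term is bounded by Lemma \ref{lem:point}(a) and Proposition \ref{prp:general}. By Fatou's lemma,
\begin{equation}\label{eq:third}
\int_0^\tau\!\iint|v|^3\langle x\rangle^{-3}f<\infty.
\end{equation}
The function $\varphi_R=|v|^2-G_R(|v|^2)$ is bounded, and
\[
\partial_t\int\varphi_Rf_n\d v+\nabla_x\cdot\int v\varphi_Rf_n\d v=-Y_n.
\]
We let $n\to\infty$. By \eqref{eq:eps}, the left-hand side with $f$ in place of $f_n$ is a measure of mass at most $\varepsilon_R$ on $(0,\tau)\times\R^d$. We have $0\le\varphi_R\le|v|^2$, and $\varphi_R\to|v|^2$ as $R\to\infty$. So \eqref{eq:third} and dominated convergence give \eqref{eq:cons} for $\varphi=|v|^2$.
\end{proof}

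\begin{remark}\label{rem:sharp}
For $\lambda=\rho^\alpha$ with $\alpha>1/d$, the integral in \eqref{eq:data} does not control $\iint\nu\rho T$. Indeed, the local Maxwellians
\[
f=\frac{(2\pi\ell)^{-d}}{|\log\ell|}\exp\Big(-\frac{|v|^2}2-\frac{|x-tv|^2}{2\ell^2}\Big)
\]
solve \eqref{eq:BGK} on $\R^d$ and satisfy \eqref{eq:data} uniformly as $\ell\to0$. The region $\{t\le\ell,\ |x|\le\ell\}$ contributes at least $c\,\ell^{1-d\alpha}|\log\ell|^{-1-\alpha}$ to $\iint\nu\rho T$. These solutions are spherically symmetric. So they also show that the bound on $X$ in Proposition \ref{prp:radial} cannot be uniform as $a\to0$.
\end{remark}

\section{The Boltzmann equation}\label{sec:boltz}

We recall the construction of DiPerna and Lions \cite{DL89}, see also \cite[Section 5.3]{CIP94}. Let $0\le B_n\le B$ be smooth, compactly supported kernels which depend only on $|z|$ and $|z\cdot\omega|$, vanish for small $|z\cdot\omega|$, and converge to $B$ almost everywhere. Let $f_n(0)$ be Schwartz functions, each bounded below by a Gaussian, which converge to $\fin$ in $L^1$ together with their second moments and entropies. Then the equation
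\[
\Tr f_n=Q_n:=(1+\rho_n/n)^{-1}Q_{B_n}(f_n)
\]
has a unique nonnegative solution, which is continuous in time with values in the Schwartz space. A subsequence converges weakly in $L^1((0,\tau)\times\R^6)$, for every $\tau$, to a renormalised solution of \eqref{eq:B}.

\begin{proof}[Proof of Theorem \ref{thm:boltz}]
We obtain $f_n(0)$ by truncating $\fin$, convolving with a radial mollifier on $\R^6$, and adding a small multiple of $e^{-|x|^2-|v|^2}$. By uniqueness, $f_n$ is spherically symmetric. We increase $\E$ so that it bounds $\iint\jv^2f_n(0)$ for all $n$. For $n\ge4$ we take
\[
B_n(z,\omega)=|z\cdot\omega|\,\zeta_n(|z|)\,\zeta_n\big(|z\cdot\omega|/|z|\big),
\]
where $\zeta_n\in C_c^\infty((0,\infty);[0,1])$ equals $1$ on $[1/n,n]$. We verify \eqref{Q1}--\eqref{Q3}, and drop the index $n$.

Let $g=|v-v_*|/2$, and write the post-collisional velocities as $\frac12(v+v_*)\pm g\sigma$ with $\sigma\in\mathbb S^2$. The weak form of the collision operator is
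\[
\int\varphi Q\d v=\iint k\,\Delta\varphi\,ff_*\d v\d v_*,\qquad
\Delta\varphi=\mathbb E\big[\varphi(v')+\varphi(v_*')\big]-\varphi(v)-\varphi(v_*).
\]
Here $0\le k\le2\pi g$, and the expectation is over $\omega$, with law proportional to $B_n$. Without the angular cut-off, $\sigma$ would be uniform on $\mathbb S^2$. The cut-off only removes mass from a cap of area at most $\pi/4$. Therefore
\begin{equation}\label{eq:angle}
\mathbb P\big(|\sigma\cdot e|\ge\tfrac12\big)\ge\tfrac14.
\end{equation}
We set
\[
X=\frac1{16}\iint kg^2ff_*\d v\d v_*,\qquad\gamma_\pm=|w-w_*|\,|w_\pm^2-(w_*)_\pm^2|,
\]
where $w_*=v_*\cdot e$. Expanding the product shows that $\iint\gamma_\pm ff_*\d v\d v_*=2\rho(\Gamma_\pm-P)$.

For \eqref{Q1} it suffices to treat the upper sign. Let $m=\max\{|w|,|w_*|\}$. Suppose first that $g\ge8m$. By \eqref{eq:angle}, with probability at least $\frac14$ one of the post-collisional radial velocities is at least $3m$. Hence $\Delta h_+\ge\frac94m^2-2m^2\ge0$. Suppose next that $g<8m$. Convexity gives
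\[
\Delta h_+\ge-J,\qquad J:=w_+^2+(w_*)_+^2-\tfrac12(w+w_*)_+^2.
\]
If $w,w_*\ge0$, then $J=\frac12(w-w_*)^2$. If $w\ge0>w_*$, then $J\le w^2$, and similarly with $w$ and $w_*$ exchanged. If both are negative, then $J=0$. In each case $mJ\le\gamma_+$. Thus $k\Delta h_+\ge-16\pi\gamma_+$ for all $v$ and $v_*$, which proves \eqref{Q1}.

For \eqref{Q2}, inequality \eqref{eq:angle} gives
\[
\Delta(w^2)=2g^2\,\mathbb E(\sigma\cdot e)^2-\frac{(w-w_*)^2}2\ge\frac{g^2}{16}-\frac{(w-w_*)^2}2\1_{g^2\le8(w-w_*)^2}.
\]
After multiplication by $k$, the last term is at most $C|w-w_*|^3$ in modulus. By \eqref{eq:cubic}, this is at most $2C(\gamma_++\gamma_-)$, which proves \eqref{Q2}. Finally, Taylor's formula at $\frac12(v+v_*)$ gives $|\Delta(|v|w)|\le Cg^2$, which proves \eqref{Q3}.

Proposition \ref{prp:radial} therefore applies uniformly in $n$. The third moment bound passes to the weak limit $f$, and \eqref{eq:radtail} holds. Consequently, all velocity moments of $f_n$ of order at most two converge weakly in $L^1_{\rm loc}([0,\infty)\times\R^3)$ to those of $f$. Each $f_n$ satisfies \eqref{eq:cons} for $\varphi=1,v_1,v_2,v_3$, and hence so does $f$.
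\end{proof}

\end{document}
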